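\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{A Short Proof of the Local Density\\ of Solutions to Fractional Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

Add together classical derivatives, fractional Laplacians and Caputo
derivatives, each acting on its own variables, with arbitrary orders and
arbitrary real coefficients. Carbotti, Dipierro and Valdinoci~\cite{CDV}
proved that, as soon as one term of the sum is nonlocal, \emph{the compactly
supported functions which solve the resulting equation in a ball are dense
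among the smooth functions on that ball}.
\medskip

This note gives a short and self-contained proof of their theorem in its full
generality. After writing the operators as Fourier multipliers, we proceed in
three steps:
\begin{itemize}
\item the Lax--Milgram Theorem provides a local right inverse for a single
fractional operator;
\item the solutions for a single fractional operator are dense, because its
symbol is not a quotient of entire functions;
\item a finite sum built from the right inverse turns these solutions into
solutions of the full equation.
\end{itemize}
Space and time are handled by the same argument, for all orders at once, and
\emph{no information on the boundary behaviour or on the regularity of weak
solutions is needed}.

\section{Introduction: why another proof?}\label{s:intro}

The first theorem of this kind is due to Dipierro, Savin and
Valdinoci~\cite{DSV17} and concerns $(-\Delta)^s$ with $s\in(0,1)$. Sums of
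such operators and classical derivatives were treated in~\cite{DSV19}, and a
single Caputo derivative in~\cite{Buc,CDVc}. The only proof of the general
statement that we know is the one in~\cite{CDV}. It shows that the derivatives
of solutions at a point can be prescribed freely, and then rescales. To
prescribe the derivatives, it develops Green function estimates, constructs
nonnegative radial eigenfunctions of $(-\Delta)^s$ for every $s>0$, computes
their boundary asymptotics and those of the Mittag-Leffler functions, and
separates four cases according to which coefficients vanish.
\medskip

Shorter arguments are available for parts of the statement.
Krylov~\cite{Kry} gave an elementary proof of the density of Riesz potentials
of exterior sources. This covers a single power of the Laplacian, and the
approximating functions are not required to have compact support. Ghosh, Salo
and Uhlmann~\cite{GSU} deduced the approximation property for $s\in(0,1)$ from
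unique continuation, by a duality argument in the tradition of
Malgrange~\cite{Mal}; for smooth norms they use boundary regularity theory.
R\"uland and Salo~\cite{RS} carried the duality method over to the fractional
heat equation and other mixed equations, obtaining approximation in~$L^2$.
Their approach starts from a well-posed problem for the whole equation, which
is not readily available for arbitrary signs and orders.
\medskip

Our proof is closest to~\cite{GSU,RS}, and its ingredients have clear
precedents. The use of a singularity of the symbol to obtain uniqueness for
compactly supported distributions appears in~\cite[Lemma~3.5.4]{Isa} and
in~\cite[Section~5]{RS}, and is developed in~\cite{GR,CGR}. The coercivity of
one-sided fractional derivatives is the basis of the variational theory of
Ervin and Roop~\cite{ER}. Products of fractional harmonic functions in
separate variables occur in~\cite{DSV19,CDV}. The finite sum
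in~\eqref{eq:u} below is a classical way of producing polynomial solutions of
differential equations; see Xu~\cite{Xu} for a general formulation.

What we add is a way of combining these ideas which avoids the two obstacles
just mentioned. We solve only one weak problem for each fractional operator
and use its solution only as a convolution kernel, so that regularity theory
never enters. We then apply duality to one fractional operator at a time, and
reach the full equation by induction on the degree of a polynomial, so that no
well-posedness theory for the full equation is required.

\section{Main results}\label{s:main}

We work in the setting of~\cite{CDV}. A point of $\R^N$ is written as
$(x,y,t)$, where
\[
x=(x_1,\dots,x_n),\quad x_i\in\R^{p_i},\qquad
y=(y_1,\dots,y_M),\quad y_j\in\R^{m_j},\qquad
t=(t_1,\dots,t_l)\in\R^l .
\]
The open ball of radius $R$ centered at the origin of $\R^m$ is denoted by
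$B_R^m$, or simply by $B_R$, and $[\,\cdot\,]$ is the integer part. For $s>0$
and $J:=[s]+1$, the fractional Laplacian in $\R^m$ is
\begin{equation}\label{eq:lap}
(-\Delta)^s\phi(z):=\int_{\R^m}\;\sum_{k=-J}^{J}(-1)^k\binom{2J}{J-k}
\phi(z+kY)\,\frac{dY}{|Y|^{m+2s}} .
\end{equation}
A positive normalizing constant could be inserted here without affecting
anything below. For $\alpha>0$, $k:=[\alpha]+1$ and
$a\in\R\cup\{-\infty\}$, the Caputo derivative with initial point $a$ is
\begin{equation}\label{eq:cap}
D^\alpha_{t,a}\phi(t):=\frac1{\Gamma(k-\alpha)}\int_a^t
\frac{\phi^{(k)}(\tau)}{(t-\tau)^{\alpha-k+1}}\,d\tau,\qquad t>a .
\end{equation}
We fix real coefficients $\mathsf a_i$, $\mathsf b_j$, $\mathsf c_h$,
multi-indices $r_i\in\N^{p_i}$ with $|r_i|\ge1$, and orders $s_j$,
$\alpha_h\in(0,+\infty)$. Given $a=(a_1,\dots,a_l)$, we set
\begin{equation}\label{eq:Lambda}
\Lambda_a:=\sum_{i=1}^n\mathsf a_i\,\partial_{x_i}^{r_i}
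+\sum_{j=1}^M\mathsf b_j\,(-\Delta)^{s_j}_{y_j}
+\sum_{h=1}^l\mathsf c_h\,D^{\alpha_h}_{t_h,a_h}.
\end{equation}
The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~2.1]{CDV}}]\label{th:main}
Assume that
\begin{equation}\label{eq:nonlocal}
\mathsf b_j\ne0\text{ and }s_j\notin\N\text{ for some }j,
\qquad\text{or}\qquad
\mathsf c_h\ne0\text{ and }\alpha_h\notin\N\text{ for some }h.
\end{equation}
Then, for every $\ell\in\N$, $f\in C^\ell(\overline{B_1^N})$ and $\epsilon>0$,
one can find $u\in C^\infty(\R^N)$, $a\in(-\infty,0)^l$ and $R>1$ such that
\[
\Lambda_a u=0\ \text{ in }B_1^N,\qquad
u=0\ \text{ in }\R^N\setminus B_R^N,\qquad
\|u-f\|_{C^\ell(B_1^N)}<\epsilon .
\]
\end{theorem}

In~\cite{CDV} the function $u$ is only asked to belong to
$C^\infty(B_1^N)\cap C(\R^N)$, and both $a$ and $R$ depend on $f$
and~$\epsilon$. A small addition to our argument removes this dependence.

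\begin{proposition}\label{pr:uniform}
In Theorem~\ref{th:main} one can always take $a=(-5,\dots,-5)$ and
$R=5\sqrt N$.
\end{proposition}

For the single operator $(-\Delta)^s$ with $s\in(0,1)$, the possibility of
fixing $R$ was shown in~\cite{GSU}.
\medskip

Besides the basic properties of the Fourier transform, we use the
Lax--Milgram Theorem, the Hahn--Banach Theorem, and the Weierstrass Theorem in
the following form: polynomials are dense in $C^\ell(\overline{B_1^m})$ (for a
proof, see e.g.~\cite[Section~2]{DSV17}). All function spaces are real, and
linear maps are extended to complex-valued functions by complex linearity.
\medskip

The plan is as follows. Section~\ref{s:symbols} computes the symbols
of~\eqref{eq:lap} and~\eqref{eq:cap}. Section~\ref{s:single} deals with a
single fractional operator, and Section~\ref{s:proof} proves
Theorem~\ref{th:main}. Proposition~\ref{pr:uniform}, which is not needed for
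the main result, is proved in Appendix~\ref{s:app}.

\section{Symbols of the space- and time-fractional operators}\label{s:symbols}

The purpose of this section is to isolate what the two kinds of fractional
operators have in common. We write $e_\xi(z):=e^{i\xi\cdot z}$ and
$\hat\phi(\xi):=\int\phi\,e_{-\xi}\,dz$. Given a continuous function
$\sigma:\R^m\to\mathbb C$ with polynomial growth, we say that an operator $A$
has \emph{symbol} $\sigma$ if
\begin{equation}\label{eq:mult}
A\phi=(2\pi)^{-m}\int_{\R^m}\sigma(\xi)\,\hat\phi(\xi)\,e_\xi\,d\xi
\qquad\text{for all }\phi\in C_c^\infty(\R^m).
\end{equation}
In this case $A\phi$ is smooth. The next two formulas are well known, and we
include their proofs.

\begin{lemma}\label{le:symbols}
For every $s>0$, the operator $(-\Delta)^s$ has symbol $c\,|\xi|^{2s}$, for
some $c=c(m,s)>0$. For every $\alpha>0$, the operator $D^\alpha_{t,-\infty}$
has symbol
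$(i\xi)^\alpha=|\xi|^\alpha e^{i\frac{\pi\alpha}{2}\operatorname{sgn}\xi}$.
\end{lemma}

\begin{proof}
By the binomial formula, the finite difference in~\eqref{eq:lap} multiplies
$e_\xi$ by the nonnegative factor $(2-2\cos(\xi\cdot Y))^J$. By rotation and
scaling,
\[
\int_{\R^m}\frac{(2-2\cos(\xi\cdot Y))^J}{|Y|^{m+2s}}\,dY=c\,|\xi|^{2s},
\]
where $c\in(0,+\infty)$ since $0<s<J$. Fourier inversion and Fubini's Theorem
give the first claim.

For the second one, let $k$ be as in~\eqref{eq:cap} and
$\beta:=k-\alpha\in(0,1]$. For $\eta>0$, Fourier inversion and Euler's integral
for the Gamma function give
\[
\frac1{\Gamma(\beta)}\int_0^{+\infty}e^{-\eta\tau}\tau^{\beta-1}
\phi^{(k)}(t-\tau)\,d\tau
=\frac1{2\pi}\int_\R\frac{(i\xi)^k}{(\eta+i\xi)^\beta}\,
\hat\phi(\xi)\,e^{i\xi t}\,d\xi .
\]
The quotient in the last integral has modulus at most $|\xi|^\alpha$, so we
conclude by dominated convergence as $\eta\searrow0$.
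\end{proof}

We call $A$ \emph{admissible} if there exist $\kappa\in\R\setminus\{0\}$ and
$\nu>0$, with $\nu$ \emph{not an even integer}, such that its symbol satisfies
\begin{equation}\label{eq:adm}
\sigma(\tau\xi)=\tau^\nu\sigma(\xi),\qquad
\sigma(-\xi)=\overline{\sigma(\xi)},\qquad
\operatorname{Re}\sigma(\xi)=\kappa|\xi|^\nu
\end{equation}
for all $\xi\in\R^m$ and $\tau>0$. The second condition ensures that $A$ maps
real functions to real functions.

By Lemma~\ref{le:symbols}, the operator $(-\Delta)^s$ is admissible when
$s\notin\N$, with $\nu=2s$. The operator $D^\alpha_{t,-\infty}$ is admissible
when $\alpha\notin\N$, with $\nu=\alpha$ and $\kappa=\cos(\pi\alpha/2)$.
Nonzero real multiples of admissible operators are admissible. If instead $s$
or $\alpha$ is a positive integer, the symbol is a polynomial vanishing at the
origin, and we have a differential operator with constant coefficients and no
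term of order zero.

\section{Solutions of equations with a single fractional operator}\label{s:single}

Throughout this section, $A$ is an admissible operator in $\R^m$. We first
solve the equation with a forcing term, and then use this to study the
homogeneous equation.

\subsection{Smooth and compactly supported solutions of
\texorpdfstring{$Av=g$ in $B_1$}{Av=g in the unit ball}}

The idea is to solve the equation weakly for one forcing term, the indicator
function of an orthant. A mixed derivative of this function is the Dirac mass,
so all the other solutions follow by convolution.

\begin{lemma}\label{le:G}
There exists a linear map $G:C^\infty(\R^m)\to C_c^\infty(B_5)$ such that, for
all $g\in C^\infty(\R^m)$ and $\ell\in\N$,
\begin{equation}\label{eq:G}
AGg=g\ \text{ in }B_1\qquad\text{and}\qquad
\|Gg\|_{C^\ell(\R^m)}\le C_\ell\,\|g\|_{C^{\ell+m}(B_2)},
\end{equation}
with $C_\ell$ independent of $g$.
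\end{lemma}

\begin{proof}
Let $\mathcal X$ be the closed subspace of $H^{\nu/2}(\R^m)$ consisting of the
functions which vanish a.e.\ outside $B_3$, and let
$\|w\|_*^2:=\int|\xi|^\nu|\hat w|^2\,d\xi$. If $w\in\mathcal X$, then
$|\hat w|^2\le|B_3|\,\|w\|_{L^2}^2$. Hence, for every $\rho>0$,
\[
(2\pi)^m\|w\|_{L^2}^2=\int_{\R^m}|\hat w|^2\,d\xi
\le|B_\rho|\,|B_3|\,\|w\|_{L^2}^2+\rho^{-\nu}\|w\|_*^2 .
\]
Taking $\rho$ small, we see that $\|\cdot\|_*$ is an equivalent norm
on~$\mathcal X$. By~\eqref{eq:adm}, the bilinear form
\[
\mathcal E(w,\phi):=(2\pi)^{-m}\int_{\R^m}\sigma\,\hat w\,
\overline{\hat\phi}\,d\xi
\]
is real and bounded on $\mathcal X$, and
$\mathcal E(w,w)=\kappa(2\pi)^{-m}\|w\|_*^2$. Thus $\mathcal E/\kappa$ is
coercive, and the Lax--Milgram Theorem gives $w\in\mathcal X$ such that
\begin{equation}\label{eq:weak}
\mathcal E(w,\phi)=\int_{(0,+\infty)^m}\phi(\zeta)\,d\zeta
\qquad\text{for all }\phi\in\mathcal X .
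\end{equation}
Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ in $B_1$, and define
\[
Gg:=w*\psi,\qquad\text{where}\qquad\psi:=\partial_1\cdots\partial_m(\chi g).
\]
Since $w$ is integrable and vanishes outside $B_3$, we have
$Gg\in C_c^\infty(B_5)$, and the estimate in~\eqref{eq:G} holds. For
$z\in B_1$, the function $\phi:=\psi(z-\cdot)$ belongs to $C_c^\infty(B_3)$
and satisfies $\overline{\hat\phi(\xi)}=\hat\psi(\xi)\,e_\xi(z)$. Therefore,
by~\eqref{eq:mult} and~\eqref{eq:weak},
\[
AGg(z)=\mathcal E(w,\phi)
=\int_{(0,+\infty)^m}\psi(z-\zeta)\,d\zeta=\chi(z)g(z)=g(z),
\]
where we used the Fundamental Theorem of Calculus once in each variable.
\end{proof}

\subsection{Density of the \texorpdfstring{$A$}{A}-harmonic functions}

We now consider the space
\[
\mathcal H_A:=\{v\in C_c^\infty(\R^m)\ :\ Av=0\text{ in }B_1\}.
\]
The next proof is the only place where the nonlocality of $A$ is used.

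\begin{proposition}\label{pr:single}
For every $\ell\in\N$, the restrictions of the functions in $\mathcal H_A$ are
dense in $C^\ell(\overline{B_1})$.
\end{proposition}

\begin{proof}
Let $\mu$ be a continuous linear functional on $C^\ell(\overline{B_1})$ which
vanishes on $\mathcal H_A$. By the Hahn--Banach Theorem, it suffices to show
that $\mu=0$.

Set $\lambda(g):=\mu(Gg)$ for $g\in C^\infty(\R^m)$. If
$\phi\in C_c^\infty(\R^m)$, then $\phi-GA\phi\in\mathcal H_A$ by
Lemma~\ref{le:G}, and so
\begin{equation}\label{eq:dual}
\mu(\phi)=\lambda(A\phi).
\end{equation}
By~\eqref{eq:G}, both $|\mu(g)|$ and $|\lambda(g)|$ are bounded by
$C\|g\|_{C^{\ell+m}(B_2)}$, that is, $\mu$ and $\lambda$ are distributions
supported in $\overline{B_2}$. It follows that
\[
F(\xi):=\mu(e_\xi)\qquad\text{and}\qquad H(\xi):=\lambda(e_\xi)
\]
have polynomial growth on $\R^m$ and, expanding the exponential, that they
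extend to entire functions. The integral in~\eqref{eq:mult} and the Fourier
inversion integral for $\phi$ converge in $C^{\ell+m}(\overline{B_2})$, so the
functionals can be brought inside them. In this way~\eqref{eq:dual} becomes
$\int(F-\sigma H)\,\hat\phi\,d\xi=0$ for all $\phi\in C_c^\infty(\R^m)$. The
Fourier transform is injective on tempered distributions and $F-\sigma H$ is
continuous, hence
\begin{equation}\label{eq:quotient}
F=\sigma H\qquad\text{in }\R^m .
\end{equation}

We claim that $F$ vanishes identically. Suppose that $F(\omega)\ne0$ for some
$\omega\in\R^m$. By~\eqref{eq:quotient}, we have $H(\omega)\ne0$ and
$\sigma(\omega)\ne0$, and in particular $\omega\ne0$. Then
$\tau\mapsto F(\tau\omega)/H(\tau\omega)$ is a nonzero meromorphic function,
which equals $\sigma(\tau\omega)$ for small real $\tau\ne0$. If $k\in\mathbb Z$
is its order at the origin, the limit
\[
c:=\lim_{\R\ni\tau\to0}\tau^{-k}\sigma(\tau\omega)
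\]
exists and is finite and nonzero. By homogeneity, the limit from the right
gives $k=\nu$ and $c=\sigma(\omega)$, and the limit from the left gives
$c=(-1)^k\sigma(-\omega)$. Comparing real parts, we find that
$\kappa|\omega|^\nu=(-1)^k\kappa|\omega|^\nu$. Thus $\nu=k$ is an even integer,
a contradiction.

Differentiating $F\equiv0$ at the origin shows that $\mu$ vanishes on all
monomials. By the Weierstrass Theorem, $\mu=0$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

It remains to pass from one operator to a sum. We first state the result in a
form which involves no initial points.

\subsection{A statement from which Theorem~\ref{th:main} follows}\label{s:reduction}

We split the coordinates of $\R^N$ into groups $(z_1,\dots,z_d,X)$, with
$d\ge1$. The group $X$ may be empty, in which case the polynomials in $X$ are
the constants and the operator $P$ below is zero.

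\begin{theorem}\label{th:aux}
Let $L:=A_1+\dots+A_d+P$, where $A_j$ is an admissible operator in the
variables $z_j$, and $P$ is a differential operator in the variables $X$ with
constant real coefficients and no term of order zero. Then, for every
$\ell\in\N$, the restrictions of the functions $u\in C_c^\infty(\R^N)$
satisfying $Lu=0$ in $B_1^N$ are dense in $C^\ell(\overline{B_1^N})$.
\end{theorem}

\begin{lemma}\label{le:reduction}
Theorem~\ref{th:aux} implies Theorem~\ref{th:main}.
\end{lemma}

\begin{proof}
Let $L$ be the operator~\eqref{eq:Lambda} with all the initial points at
$-\infty$, acting on $C_c^\infty(\R^N)$. Call $A_1,\dots,A_d$ its terms with
nonzero coefficient and with $s_j\notin\N$ or $\alpha_h\notin\N$.
By~\eqref{eq:nonlocal}, $d\ge1$. Let $P$ be the sum of the other terms, and let
$X$ collect all the variables on which no $A_j$ acts. By
Section~\ref{s:symbols}, Theorem~\ref{th:aux} applies and provides
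$u\in C_c^\infty(\R^N)$ with $Lu=0$ in $B_1^N$ and
$\|u-f\|_{C^\ell(B_1^N)}<\epsilon$.

Choose $R>1$ such that $u$ is supported in $B_R^N$, and let $a_h:=-R$ for
every $h$. Since $u$ vanishes for $t_h\le a_h$, the integral in~\eqref{eq:cap}
is the same whether it starts at $a_h$ or at $-\infty$. Hence
$\Lambda_au=Lu=0$ in $B_1^N$.
\end{proof}

\subsection{An induction on the degree, and the proof of Theorem~\ref{th:aux}}\label{s:induction}

Let $\mathcal V$ be the closure in $C^\ell(\overline{B_1^N})$ of the linear
space of solutions described in Theorem~\ref{th:aux}. We claim that
\begin{equation}\label{eq:claim}
g_1(z_1)\cdots g_d(z_d)\,q(X)\in\mathcal V
\quad\text{for all smooth $g_1,\dots,g_d$ and all polynomials $q$.}
\end{equation}
This suffices: it shows that $\mathcal V$ contains every monomial, and the
Weierstrass Theorem then gives $\mathcal V=C^\ell(\overline{B_1^N})$.

We prove~\eqref{eq:claim} by induction on the degree of $q$. We assign degree
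$-1$ to the zero polynomial, for which the claim is trivial. Let $q\ne0$, and
assume~\eqref{eq:claim} for all polynomials of smaller degree.

Let $G$ be the map given by Lemma~\ref{le:G} for the operator $A_1$, and let
$\theta(X)$ be a smooth, compactly supported function equal to $1$ for
$|X|\le1$. Given $v_j\in\mathcal H_{A_j}$ for $j=1,\dots,d$, we define
\begin{equation}\label{eq:u}
u:=\theta(X)\,v_2(z_2)\cdots v_d(z_d)
\sum_{k\ge0}(-1)^k\,(G^kv_1)(z_1)\,(P^kq)(X).
\end{equation}
The operator $P$ strictly lowers the degree of nonzero polynomials, so the sum
is finite and $u\in C_c^\infty(\R^N)$. At the points of $B_1^N$ we have
$|z_j|<1$ and $|X|<1$. There, $A_ju=0$ for $j\ge2$. Moreover, $A_1v_1=0$ and
$A_1G^kv_1=G^{k-1}v_1$ for $k\ge1$, so that
\[
A_1u=v_2\cdots v_d\sum_{k\ge1}(-1)^k\,(G^{k-1}v_1)\,(P^kq)=-Pu .
\]
Thus $Lu=0$ in $B_1^N$, and $u\in\mathcal V$.

On $\overline{B_1^N}$ we have $\theta=1$, and each term of~\eqref{eq:u} with
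$k\ge1$ belongs to $\mathcal V$ by the inductive hypothesis. Hence so does the
term with $k=0$, namely
\[
v_1(z_1)\cdots v_d(z_d)\,q(X)\in\mathcal V .
\]
By Proposition~\ref{pr:single}, we can let each $v_j$ tend to $g_j$ in
$C^\ell$ on the closed unit ball of its own variables. The products then
converge in $C^\ell(\overline{B_1^N})$, and~\eqref{eq:claim} follows since
$\mathcal V$ is closed. This proves Theorem~\ref{th:aux} and, by
Lemma~\ref{le:reduction}, Theorem~\ref{th:main}. \qed

\appendix

\section{A uniform choice of the support and of the initial points}\label{s:app}

\begin{proof}[Proof of Proposition~\ref{pr:uniform}]
Let $A$ be a nonzero multiple of $(-\Delta)^s$ with $s\notin\N$, or of
$D^\alpha_{t,-\infty}$ with $\alpha\notin\N$. We first check that
Proposition~\ref{pr:single} remains true with
$\mathcal H_A\cap C_c^\infty(B_5)$ in place of $\mathcal H_A$.

Suppose that $\mu$ vanishes on this smaller space. Since $G$ takes values in
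$C_c^\infty(B_5)$, we still have~\eqref{eq:dual} for
$\phi\in C_c^\infty(B_5)$, and it suffices to extend it to all test functions.
For any $\phi\in C_c^\infty(\R^m)$ and $z$ outside its support,
\[
A\phi(z)=\int_{\R^m}K(z-\zeta)\,\phi(\zeta)\,d\zeta .
\]
In the case of~\eqref{eq:lap}, $K$ is a constant multiple of $|z|^{-m-2s}$:
the term with $k=0$ vanishes, and we substitute $\zeta=z+kY$ in the others. In
the case of~\eqref{eq:cap}, integration by parts shows that $K$ is a constant
multiple of $z^{-1-\alpha}$ for $z>0$ and vanishes for $z<0$. In both cases $K$
is real analytic in $\R^m\setminus\{0\}$.

Let $U:=\R^m\setminus\overline{B_2}$. Since $\lambda$ is supported in
$\overline{B_2}$, the function $\Phi(\zeta):=\lambda(K(\cdot-\zeta))$ is real
analytic in $U$, and
\[
\lambda(A\phi)=\int_U\Phi\,\phi\,d\zeta\qquad\text{and}\qquad\mu(\phi)=0
\qquad\text{for all }\phi\in C_c^\infty(U).
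\]
Hence $\Phi=0$ in $U\cap B_5$. Every connected component of $U$ meets $B_5$,
so $\Phi=0$ in $U$, and~\eqref{eq:dual} holds for $\phi\in C_c^\infty(U)$ as
well. Every test function is the sum of one supported in $B_5$ and one
supported in $U$. Therefore~\eqref{eq:dual} holds in general, and the rest of
the proof of Proposition~\ref{pr:single} is unchanged.

We can thus take $v_j\in C_c^\infty(B_5)$ and $\theta\in C_c^\infty(B_2)$
in~\eqref{eq:u}, so that $u$ is supported in the cube $(-5,5)^N$. The induction
of Section~\ref{s:induction} then shows that the solutions supported in this
cube are dense. They vanish outside $B^N_{5\sqrt N}$ and whenever $t_h\le-5$
for some $h$, and we conclude as in Lemma~\ref{le:reduction}.
\end{proof}

\end{document}
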